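\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bbS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\rd}{\mathrm d}
\newcommand{\std}{\mathrm{std}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\tb}{tb}
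\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}

\title[Contact $(+1)$-surgeries and intersection numbers]{Algebraic overtwistedness of contact $(+1)$-surgeries via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Avdek, Li and Zhou: the contact homology of the $(+1)$-surgery on a Legendrian sphere $\Lambda\subset(\bbS^{2n+1},\xi_{\std})$ is zero unless $\tb(\Lambda)=(-1)^{\frac{n(n-1)}2+1}$. More generally, if a Liouville cobordism to the standard sphere has non-zero intersection pairing, then its negative boundary has zero contact homology. A primitive of the unit is obtained directly, by counting punctured holomorphic planes with two marked points. No Floer cohomology, Lagrangian boundary conditions or augmentations are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
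\tableofcontents

\section{Introduction}

Contact homology assigns a unital algebra $\CH(Y,\xi)$ to a closed contact manifold by counting punctured holomorphic spheres. It belongs to the symplectic field theory of Eliashberg--Givental--Hofer \cite{EGH}, and has been constructed by Pardon \cite{Par19} and by Bao--Honda \cite{BH}. We use Pardon's construction, with rational coefficients. The algebra is zero when $\xi$ is overtwisted \cite{Yau,BvK}. Following Bourgeois--Niederkr\"uger \cite{BN}, any contact manifold for which it is zero is called \emph{algebraically overtwisted}.

Contact $(+1)$-surgery separates the two notions. Avdek \cite{Avd} showed that on the right-handed trefoil with maximal Thurston--Bennequin invariant it gives a tight, algebraically overtwisted manifold, and Li--Zhou \cite{LZ} extended this to positive torus knots. In all dimensions, Zhou \cite{Z+1} proved algebraic overtwistedness for surgery on a Legendrian sphere in the boundary of a product Liouville domain $V\times\D$, provided that its rational homology class survives in $V\times \D$.

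No Legendrian in the standard sphere meets this last condition. That case was recently treated by Avdek--Li--Zhou, and the purpose of this article is to give a simpler proof of their main theorem. Put
\[
\tau_n=(-1)^{\frac{n(n-1)}2+1}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{ALZ}}]\label{thm:main}
Let $n\ge1$. For every Legendrian sphere $\Lambda\subset(\bbS^{2n+1},\xi_{\std})$ with $\tb(\Lambda)\ne\tau_n$, the result of contact $(+1)$-surgery on $\Lambda$ is algebraically overtwisted.
\end{theorem}

The surgery cobordism contains two cycles with intersection number $\pm(\tb(\Lambda)-\tau_n)$. So it is enough to prove the following statement, in which Legendrians do not appear.

\begin{theorem}\label{thm:cob}
Let $W$ be a Liouville cobordism with negative boundary $(Y,\xi)$ and positive boundary $(\bbS^{2n+1},\xi_{\std})$, where $n\ge1$. If the intersection pairing on $H_*(W;\Q)$ is non-zero, then $\CH(Y,\xi)=0$.
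\end{theorem}

\subsection{A corollary of Theorem \ref{thm:cob}}

The same argument applies to links.

\begin{corollary}\label{cor:link}
Consider a link of Legendrian spheres in $(\bbS^{2n+1},\xi_{\std})$, $n\ge 1$. If some component has $\tb\ne\tau_n$, or if two components have non-zero linking number, then contact $(+1)$-surgery on the whole link is algebraically overtwisted.
\end{corollary}

When one of the two linked components is a standard unknot, the second case is due to Zhou \cite[Corollaries 1.3 and 1.5]{Z+1}.

\subsection{Ingredients in the proof}

The proof in \cite{ALZ} is by contradiction. From non-vanishing contact homology it extracts an augmentation, using the Nullstellensatz. It then builds augmented versions of symplectic cohomology and of wrapped Floer cohomology, together with a product and a closed-open map. Neck-stretching and an action gap show that a filtered wrapped Floer ring is zero, and an Euler characteristic computation determines $\tb(\Lambda)$.

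Here one family of moduli spaces replaces all of these steps. We identify the positive end of the completed cobordism with the complement of a ball in $\C^{n+1}$, and consider holomorphic planes $u$, with any number of negative punctures, that look like a coordinate line near infinity. Given cycles $A$ and $B$, we impose the conditions
\[
u(\zeta)\in A,\qquad u(\zeta+t)\in B,\qquad \zeta\in\C,\quad t\in[0,\infty).
\]
The parameter $t$ stays bounded because $A$ and $B$ are compact. At $t=0$ the curve passes through $A\cap B$. We may push these finitely many points far into the end, where the maximum principle shows that exactly one curve passes through each of them. The only other boundary comes from breaking at $Y$. Thus the count $x$ of rigid solutions satisfies
\[
\partial x=\pm(A\cdot B)\,1
\]
in the contact homology complex of $Y$.

Several of these ideas have earlier sources. Sweeping out a filling of the sphere by lines goes back to Gromov \cite{Gro} and Eliashberg--Floer--McDuff \cite{McD}, and Geiges--Zehmisch \cite{GZ} did so in cobordisms with a negative end. In dimension three, Conway--Etnyre--Tosun \cite{CET} obstructed fillings of $(+1)$-surgeries by completing them to fillings of the sphere. The strategy closest to ours is that of Zhou \cite{Z+1,Zapt}, who places the curves that obstruct a filling in a cobordism and lets them degenerate at the negative end. In \cite{Z+1} the obstruction is a homology class of the positive boundary that dies in the cobordism. Letting two constrained points collide is also a familiar device. It underlies the associativity of quantum cohomology \cite{MS}; for intersection forms of fillings, compare \cite{Zint}.

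As in \cite{ALZ}, the counts are virtual, since curves in $\R\times Y$ need not be regular. We use Pardon's construction of such counts in the form stated in \S\ref{ss:virtual}. Its hypotheses are checked in Lemma \ref{lem:atlas}, which requires no new gluing analysis.

\section{Topological and dynamical setup}\label{s2}

This section computes the intersection number in the surgery cobordism and fixes the geometry of the positive end.

\subsection{Legendrian spheres and the surgery cobordism}

After removing a point from $\bbS^{2n+1}$, we regard $\Lambda$ as an oriented Legendrian in $\R_z\times\C^n$ with contact form $\alpha_{\std}=\rd z-\sum y_j\,\rd x_j$. A small Legendrian isotopy makes its projection to $\C^n$ self-transverse. For a Reeb chord $c$, let $V_c^+$ and $V_c^-$ be the projections to $\C^n$ of the tangent spaces of $\Lambda$ at the upper and lower endpoints. Let $\sign(c)=\pm1$ compare the orientation of $V_c^+\oplus V_c^-$ with the complex one. In the conventions of \cite{EES,ALZ},
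\[
\tb(\Lambda)=\sum_c\sign(c).
\]

Contact $(+1)$-surgery attaches a critical Weinstein handle to the negative boundary of $[0,1]\times\bbS^{2n+1}$, with belt sphere $\Lambda$ \cite{CE}. This gives a Liouville cobordism $W_\Lambda$ whose negative boundary is the surgered manifold. We need only one property of it, valid for any parametrization of $\Lambda$. The cocore of the handle extends to a Lagrangian $\R^{n+1}$ in the completion, which agrees with the cylinder over $\Lambda$ in the positive end, and on which the Liouville vector field $v$ is a positive multiple of the radial field.

\begin{proposition}\label{prop:top}
There are classes $A,B\in H_{n+1}(W_\Lambda;\Z)$ with $A\cdot B=(-1)^n(\tb(\Lambda)-\tau_n)$.
\end{proposition}

\begin{proof}
We may work in the completion. Choose $C>\max_\Lambda z-\min_\Lambda z$ and a ball $O\subset\R\times\C^n$ containing $\Lambda$ and $\Lambda+C\partial_z$. For large $s_0$, the positive end contains $[s_0,\infty)\times O$ with Liouville form $e^s\alpha_{\std}$. Let $L$ be the Lagrangian disk obtained by cutting off the extended cocore at $\{s_0\}\times\Lambda$.

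Take a compatible almost complex structure $J_0$ with $J_0\partial_s=\partial_z$ near $\partial L$, and push $L$ slightly along the normal field $J_0v$. The resulting disk $L'$ has boundary $\{s_0\}\times(\Lambda+\varepsilon\partial_z)$, where $\varepsilon>0$ is smaller than the length of every chord. It meets $L$ only at the zero of $v$. If $e_0,\dots,e_n$ is a basis of $TL$ there, the sign of this intersection is that of the frame $(e_0,\dots,e_n,J_0e_0,\dots,J_0e_n)$, namely $(-1)^{n(n+1)/2}$.

Let $h:[s_0,s_0+1]\to[\varepsilon,C]$ be an increasing diffeomorphism. Extend $L$ and $L'$ by the cylinders
\[
\{(s,p)\}\quad\text{and}\quad\{(s,p+h(s)\partial_z)\},\qquad s\in[s_0,s_0+1],\ p\in\Lambda.
\]
They meet once for each chord $c$. The sign is that of the frame $(\partial_s,V_c^+,\partial_s+h'\partial_z,V_c^-)$, which is $(-1)^n\sign(c)$ because the symplectic orientation is $(\partial_s,\partial_z,\C^n)$. In the slice $s=s_0+1$ the two boundary spheres have disjoint convex hulls, so we can cone them off disjointly. This produces cycles $A$ and $B$ with
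\[
A\cdot B=(-1)^{n(n+1)/2}+(-1)^n\tb(\Lambda)=(-1)^n(\tb(\Lambda)-\tau_n).\qedhere
\]
\end{proof}

\subsection{A contact form on the sphere}\label{ss:end}

Write points of $\C^{n+1}=\C\times\C^n$ as $w=(w_0,w')$, and let $\theta_j=\arg w_j$. Fix rationally independent numbers $1=\nu_0>\nu_1>\dots>\nu_n>0$. On the unit sphere,
\[
\alpha_+=\frac{\sum_j|w_j|^2\,\rd\theta_j}{\sum_j\nu_j|w_j|^2}
\]
is a contact form for $\xi_{\std}$ with Reeb field $R=\sum\nu_j\partial_{\theta_j}$. Its closed orbits are the covers of the coordinate circles, and they are nondegenerate. The unique shortest one is the $w_0$-circle $\gamma_0$, which has period $2\pi$ and $\mu_{\CZ}(\gamma_0)=n+2$.

Consider the diffeomorphism
\begin{equation}\label{eq:Psi}
\R\times\bbS^{2n+1}\to\C^{n+1}\setminus\{0\},\qquad (s,w)\mapsto(e^{\nu_0s}w_0,\dots,e^{\nu_ns}w_n).
\end{equation}
It turns translation in $s$ into a complex linear flow. Hence the pullback of the standard complex structure $i$ is translation invariant. It also sends $\partial_s$ to $R$ and restricts to a $\rd\alpha_+$-compatible structure on $\xi_{\std}$. In other words, $i$ is cylindrical for $\alpha_+$.

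From now on, $X$ is the completion of a cobordism $W$ as in Theorem \ref{thm:cob}. After scaling the Liouville form, its positive end contains $([0,\infty)\times\bbS^{2n+1},e^s\alpha_+)$. We use \eqref{eq:Psi} to identify this region with
\[
X_+=\{w\in\C^{n+1}:|w|\ge1\},\qquad\text{and we set}\qquad U=\{|w'|>1\}\subset X_+.
\]
Fix a nondegenerate contact form on $Y$, and a compatible almost complex structure $J$ on $X$ which equals $i$ on $X_+$ and is cylindrical on the negative end. We do not need $J$ to be generic.

\section{Contact homology and virtual counts}\label{s3}

This section collects what we use from \cite{BEHWZ,Par16,Par19}.

\subsection{Contact homology and holomorphic buildings}\label{ss:buildings}

The complex $\CC(Y)$ is the free unital supercommutative $\Q$-algebra on generators $q_\gamma$, one for each good Reeb orbit. Its differential is the derivation given by
\[
\partial q_\gamma=\sum_{[\Gamma]}\frac{\#\cM_{\gamma,\Gamma}}{\mu_\Gamma\kappa_\Gamma}\,q^\Gamma .
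\]
Here $[\Gamma]$ runs over multisets of good orbits, $q^\Gamma$ is the corresponding monomial, $\mu_\Gamma$ is the number of reorderings that fix $\Gamma$, and $\kappa_\Gamma$ is the product of the multiplicities. The number $\#\cM_{\gamma,\Gamma}$ is the virtual count of rigid genus zero curves in $\R\times Y$ from $\gamma$ to $\Gamma$. We fix these counts once and for all. By the Leibniz rule, $\CH(Y,\xi)=0$ as soon as $1$ is a boundary.

A \emph{building} will mean a point of one of Pardon's compactified moduli spaces of genus zero curves in $X$ with a single positive end at $\gamma_0$ \cite[\S2]{Par19}. It is a rooted tree of curves, each with one positive puncture. Moving away from the root, the targets occur in the order $\R\times\bbS^{2n+1}$, $X$, $\R\times Y$, with $X$ occurring at most once along each branch. Trivial cylinders in symplectizations are excluded, and exactness rules out nodes.

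Suppose that the root lies in $\R\times\bbS^{2n+1}$. By Stokes' theorem its negative ends have total period at most $2\pi$. If there were any, the root would be the trivial cylinder over $\gamma_0$. So there are just two kinds of building $\bu$:
\begin{itemize}
\item[(i)] a single plane in $\R\times\bbS^{2n+1}$;
\item[(ii)] a root $u:\C\setminus Z\to X$, with positive puncture $\infty$ and a finite set $Z$ of negative punctures, together with a possibly empty collection of curves in $\R\times Y$.
\end{itemize}

The space of all buildings, with all negative ends and homotopy classes taken together, is compact \cite{BEHWZ}, \cite[\S1.3]{Par19}. We use the following features of its topology. Let $\bu_k\to\bu$, where the $\bu_k$ are of kind (ii), and let $K\subset X$ be compact.
\begin{itemize}
\item[(C1)] If $\bu$ is of kind (i), then $u_k$ misses $K$ for large $k$.
\item[(C2)] If $\bu$ is of kind (ii), then after affine reparametrizations $u_k\to u$ in $C^\infty_{\mathrm{loc}}(\C\setminus Z)$. For large $k$, fixed neighborhoods of $\infty$ and of $Z$ are mapped by $u_k$ into the positive and the negative end respectively, outside $K$.
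\end{itemize}

\subsection{Virtual counts}\label{ss:virtual}

An \emph{implicit atlas} on a compact space $M$ \cite[\S3]{Par16} has a set of indices $j$, each carrying a vector space $E_j$ and a finite group. For each finite set $I$ of indices there are a \emph{thickening} $M_I$, with $M_\emptyset=M$, maps $s_j:M_I\to E_j$ for $j\in I$, and an open \emph{regular locus} $M_I^{\reg}$. For $I\subset I'$, the zero set of $s_{I'\setminus I}$ in $M_{I'}$, divided by the groups indexed by $I'\setminus I$, is compatibly identified with an open subset of $M_I$. There are two further requirements.
\begin{itemize}
\item \emph{Submersion.} Over $M_I^{\reg}$, this zero set lies in $M_{I'}^{\reg}$, these groups act freely, and $s_{I'\setminus I}$ is locally a projection.
\item \emph{Covering.} Every point of $M$ lifts to some $M_I^{\reg}$.
\end{itemize}

Pardon equips the compactified moduli space $\cM(T)$ of each decorated tree $T$ with such an atlas \cite[\S\S3, 5]{Par19}. Points of $\cM(T)_I$ are buildings with auxiliary data, which solve the Cauchy--Riemann equation with an inhomogeneous term that vanishes near the punctures. The stratification by trees is \emph{oriented and cell-like}: in a regular locus, each closed stratum is a topological manifold bounded by the smaller strata, and these manifolds are coherently oriented.

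By a \emph{parametrized tree} we mean a decorated tree of kind (ii), together with a label $\{0\}$ or $(0,\infty)$. A morphism $T'\to T$ contracts edges and may change the label from $\{0\}$ to $(0,\infty)$. These are among the trees that Pardon uses for a one-parameter family of cobordisms, in his Setup III. They are the connected ones with positive end $\gamma_0$ which involve neither the positive symplectization nor the second end of the parameter interval.

\begin{theorem}[{Pardon \cite[\S4]{Par19}}]\label{thm:vfc}
Let $\cN(T)$ be compact Hausdorff spaces indexed by parametrized trees, only finitely many of them non-empty. Assume the following.
\begin{itemize}
\item[(V1)] $\cN(T)$ has an implicit atlas with an oriented cell-like stratification by the trees $T'\to T$. Its virtual dimension and orientation line are those of $T$ in Setup III, up to a shift independent of $T$.
\item[(V2)] Up to the usual finite symmetries of trees and asymptotic markers, the closed stratum of $T'\to T$ is $\cN(T')$, and attaching trees $T_1,\dots,T_k$ in $\R\times Y$ to $T_0$ gives the space $\cN(T_0)\times\prod_{j\geq 1}\cM(T_j)$. These identifications are mutually compatible, and they make the restricted atlas and the product atlas into subatlases.
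\end{itemize}
Then there are rational counts $\#\cN(T)$, zero unless the virtual dimension is zero, with two properties.
\begin{itemize}
\item[(a)] If $\cN(T)$ is empty, or regular of dimension zero, then $\#\cN(T)$ is its signed number of points.
\item[(b)] Let $\#\cN_\Gamma$ and $\#\cN^0_\Gamma$ be the total counts for one-vertex trees with negative ends $\Gamma$ and labels $(0,\infty)$ and $\{0\}$, respectively. Then
\begin{equation}\label{eq:master}
\partial\Bigl(\sum_{[\Gamma]}\frac{\#\cN_\Gamma}{\mu_\Gamma\kappa_\Gamma}\,q^\Gamma\Bigr)
=\pm\sum_{[\Gamma]}\frac{\#\cN^0_\Gamma}{\mu_\Gamma\kappa_\Gamma}\,q^\Gamma
\qquad\text{in }\CC(Y).
\end{equation}
\end{itemize}
\end{theorem}

Equation \eqref{eq:master} is the master equation, which says that the codimension one strata have total count zero. A one-vertex tree degenerates in codimension one either by splitting off one vertex in $\R\times Y$, which gives the left side, or by changing its label, which gives the right side.

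\begin{remark}
In \cite[Theorem 1.1]{Par19} the conclusion is stated for Pardon's own moduli spaces. Theorem \ref{thm:vfc} records what his deduction of it in \cite[\S4]{Par19} proves for the present trees; see in particular Lemmas 4.30 and 4.31 and Propositions 4.33 and 4.34 there. That deduction is an induction on trees which extends given counts in $\R\times Y$, and it uses the spaces only through their atlases. Moreno--Zhou \cite{MZ} apply it in the same way to curves with point constraints.
\end{remark}

\section{Planes with two marked points}\label{s4}

We first determine the curves that enter $U$. We then define the spaces to which Theorem \ref{thm:vfc} will be applied.

\subsection{Normalized curves and lines}\label{ss:lines}

Let $u:\C\setminus Z\to X$ be the root of a building. Near $\infty$ it is a holomorphic map $(u_0,u')$ to $X_+\subset\C\times\C^n$. By \eqref{eq:Psi}, convergence to $\gamma_0$ implies that $u_0$ has a simple pole at $\infty$, and that the $j$th coordinate of $u$ is $o(|\zeta|^{\nu_j})$ for $j\ge1$. As $\nu_j<1$, the map $u'$ extends holomorphically over $\infty$. There is a unique affine coordinate on the domain in which
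\begin{equation}\label{eq:norm}
u_0(\zeta)=\zeta+O(1/\zeta),
\end{equation}
and we always use this coordinate. It is determined by two Laurent coefficients of $u_0$, which by Cauchy's formula converge in the situation of (C2). Hence (C2) holds for normalized roots with no reparametrization.

\begin{lemma}\label{lem:lines}
A building whose root meets $U$ consists of a single line
\[
\ell_c(\zeta)=(\zeta,c),\qquad c\in\C^n,\ |c|>1.
\]
These lines are regular, and $c$ is a smooth coordinate on their moduli space.
\end{lemma}

\begin{proof}
Define a continuous function $\rho$ on $X$ by $\rho=|w'|$ on $U$ and $\rho=1$ elsewhere. Then $\rho\circ u$ extends continuously to $\CP^1$, equals $1$ near $Z$, and has maximum greater than $1$. Near any point where the maximum is attained, including $\infty$, it is the norm of the holomorphic map $u'$. By the maximum principle, $u'$ is constant near that point. The set of such points is therefore open and closed, so it is all of $\CP^1$. Thus $Z=\emptyset$ and $u'$ is a constant $c$. The function $u_0$ is now entire, and \eqref{eq:norm} gives $u_0(\zeta)=\zeta$.

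The virtual dimension at $\ell_c$ is $\mu_{\CZ}(\gamma_0)+(n+1)-3=2n$. The linearized operator is the standard $\bar\partial$ on $\C^{n+1}$-valued functions. An element $\eta$ of its kernel is bounded in the cylindrical metric, so $\eta_j=O(|\zeta|^{\nu_j})$. By Liouville's theorem, $\eta_0$ is affine and the other $\eta_j$ are constant. Modulo reparametrizations, the kernel is thus the $2n$-dimensional space of variations of $c$, and the cokernel is zero.
\end{proof}

\subsection{The moduli spaces}\label{ss:N}

Let $f:A\to X$ and $g:B\to X$ be smooth maps from closed oriented manifolds with $\dim A+\dim B=2n+2$. For a parametrized tree $T$, define
\[
\cN(T)=\bigl\{(\bu,\zeta,t,a,b)\in\cM(T)\times\C\times[0,\infty)\times A\times B\ \big|\ u(\zeta)=f(a),\ u(\zeta+t)=g(b)\bigr\}.
\]
It is understood that $\bu$ is of kind (ii), that $u$ is its normalized root, and that $t=0$ if the label of $T$ is $\{0\}$. When $t=0$ the two marked points simply coincide, and no bubble is added.

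\begin{lemma}\label{lem:compact}
Each $\cN(T)$ is compact, and only finitely many are non-empty.
\end{lemma}

\begin{proof}
Finiteness follows from compactness of the space of all buildings. Given a sequence in $\cN(T)$, pass to a subsequence along which $\bu_k$, $a_k$ and $b_k$ converge. Put $K=f(A)\cup g(B)$. By (C1), the limit building is of kind (ii), say with root $u:\C\setminus Z\to X$. By (C2), the points $\zeta_k$ and $\zeta_k+t_k$ eventually stay in a compact subset of $\C\setminus Z$, on which $u_k\to u$ uniformly. A further subsequence therefore converges in $\cN(T)$.
\end{proof}

\begin{lemma}\label{lem:atlas}
The spaces $\cN(T)$ have atlases satisfying \textup{(V1)} and \textup{(V2)}. A point of $\cN(T)$ is regular if its building is a single regular plane and the two constraints are transverse there for fixed $t$.
\end{lemma}

\begin{proof}
We pull back the atlas of $\cM(T)$ and add one index that moves the constraints.

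Consider a point $\bu\in\cM(T)_I$ whose root lies in $X$. Let $u$ be the irreducible component carrying the positive puncture, with its punctures and nodes removed. It is holomorphic near $\infty$, so it can be normalized by \eqref{eq:norm}. Let $P_I$ be the set of triples $(\bu,\zeta,t)$ for which $u$ is defined at $\zeta$ and $\zeta+t$. This is an open subset of $\cM(T)_I\times\C\times[0,\infty)$, or of $\cM(T)_I\times\C\times\{0\}$ if the label is $\{0\}$. The map
\[
\ev:P_I\to X\times X,\qquad (\bu,\zeta,t)\mapsto(u(\zeta),u(\zeta+t))
\]
is continuous.

Choose an oriented vector space $E_*$ and a submersion
\[
F:A\times B\times E_*\to X\times X,\qquad F(a,b,0)=(f(a),g(b)).
\]
For instance, one can flow for short times along finitely many vector fields that span $T(X\times X)$ over the image of $f\times g$. Adjoin an index $*$ with vector space $E_*$ and trivial group. For a finite set $I$ of old indices, put
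\[
\cN(T)_{I\cup\{*\}}=\{(p,a,b,e)\in P_I\times A\times B\times E_*\mid\ev(p)=F(a,b,e)\},\qquad s_*=e,
\]
and let $\cN(T)_I$ be the subset where $e=0$. The other maps $s_j$, the group actions, and the identifications between thickenings are pulled back from $\cM(T)$. The regular loci are defined as follows.
\begin{enumerate}
\item A point of $\cN(T)_{I\cup\{*\}}$ is regular if $\bu\in\cM(T)_I^{\reg}$.
\item A point of $\cN(T)_I$ is regular if $\bu\in\cM(T)_I^{\reg}$, the domain of $\bu$ is a single plane, and $\ev$ is transverse to $f\times g$ there for fixed $t$.
\end{enumerate}

Near a point as in (2) nothing is broken, so $P_I$ and $\ev$ are smooth. Openness and the submersion axiom at such points follow from the implicit function theorem.

For (1), use coordinates in which $F$ is a projection. They identify $\cN(T)_{I\cup\{*\}}$, locally and over $P_I$, with
\[
P_I\times\R^{\dim E_*-2n-2}.
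\]
This needs only the continuity of $\ev$. The stratification and the maps $s_j$ with $j\in I$ factor through $P_I$, and the fibers of $F$ are oriented. So the submersion axiom and the oriented cell-like stratification are inherited from $\cM(T)_I\times\C\times[0,\infty)$. The covering axiom is inherited from $\cM(T)$ by (1). The virtual dimension is that of Setup III plus $2-(2n+2)=-2n$. This proves (V1).

Finally, the constraints involve only the root, and $F$ is the same for all $T$. The construction therefore commutes with passing to strata and with attaching trees in $\R\times Y$, where $*$ is assigned to the factor containing the root. Points as in (2) occur on neither side of an attachment, since their roots have no negative punctures. Hence (V2) follows from the same property of the spaces $\cM(T)$.
\end{proof}

\section{Proofs of the main results}\label{s5}

It remains to compute the right side of \eqref{eq:master} for well-placed cycles.

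\begin{proof}[Proof of Theorem \ref{thm:cob}]
By Stokes' theorem every component of $W$ has positive boundary, so $X$ is connected. Every rational homology class has a non-zero multiple represented by a smooth map from a closed oriented manifold \cite{Thom}. We may therefore choose transverse maps $f:A\to X$ and $g:B\to X$ as in \S\ref{ss:N}, with intersection number $m\ne0$. The set $f(A)\cap g(B)$ is finite. After composing both maps with a diffeomorphism of $X$ isotopic to the identity, we may assume that it lies in $U$.

By Lemmas \ref{lem:compact} and \ref{lem:atlas}, Theorem \ref{thm:vfc} applies to the spaces $\cN(T)$. At a point with $t=0$ we have
\[
u(\zeta)=f(a)=g(b)\in U,
\]
so the building is a line $\ell_c$ by Lemma \ref{lem:lines}. In particular, $\#\cN^0_\Gamma=0$ for $\Gamma\ne\emptyset$.

The map $(\ell_c,\zeta)\mapsto(\zeta,c)$ identifies the space of marked lines with $U$. It preserves orientations up to one overall sign, because $U$ is connected. Under this identification, $\ev$ at $t=0$ is the diagonal map $U\to X\times X$. Hence the solutions with $t=0$ are exactly the pairs $(a,b)$ with $f(a)=g(b)$. They are regular since $f$ and $g$ are transverse, and up to an overall sign they carry their intersection signs. Thus $\#\cN^0_\emptyset=\pm m$, and \eqref{eq:master} reads
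\[
\partial\Bigl(\sum_{[\Gamma]}\frac{\#\cN_\Gamma}{\mu_\Gamma\kappa_\Gamma}\,q^\Gamma\Bigr)=\pm m\cdot1 .
\]
Since $m\ne0$, the unit is a boundary and $\CH(Y,\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\tb(\Lambda)\ne\tau_n$, then $W_\Lambda$ has non-zero intersection pairing by Proposition \ref{prop:top}. Apply Theorem \ref{thm:cob}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:link}]
The components $\Lambda_j$ bound disjoint cocores $L_j$ in the surgery cobordism, and the proof of Proposition \ref{prop:top} applies to each of them. For $j\ne k$, repeat that proof with $L_j,L_k$ in place of $L,L'$, with $\varepsilon=0$, and with $C$ larger than the height of the link. The two cycles then meet only where the rising copy of $\Lambda_k$ crosses $\Lambda_j$. The signed number of these crossings is, up to sign, the linking number of $\Lambda_j$ and $\Lambda_k$. Under either hypothesis the intersection pairing is non-zero, and Theorem \ref{thm:cob} applies.
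\end{proof}

\subsection*{AI declaration} This article was written by an AI system.

\end{document}
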